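\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem,fullpage,hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\CR}{\mathcal{R}}
\newcommand{\CI}{\mathcal{I}}
\newcommand{\CD}{\mathcal{D}}
\newcommand{\CN}{\mathcal{N}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\mfW}{\mathfrak{W}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\bone}{\mathbf{1}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tn}[1]{{|\!|\!| #1 |\!|\!|}}
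\newcommand{\Ds}{\Delta_{\mathrm{sys}}}
\newcommand{\Do}{\Delta_{\mathrm{ode}}}
\newcommand{\Db}{\Delta_{\mathrm{bd}}}

\title{Optimal a priori bounds for coercive singular PDEs\\ with non-polynomial noise coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine when the solutions of
\[
\CL\phi=P(\phi,\nabla\phi)+f(\phi)\xi
\]
obey a space-time local bound that is independent of boundary conditions. Here $\CL$ is the heat operator, $P$ is coercive of degree $p$, $\xi$ has subcritical regularity $\beta\in(-2,0)$, and $f$ may grow, decay and oscillate at any polynomial rate. The answer is different for scalar equations and for systems. If $f$ and its derivatives are bounded, the condition is $p>|\beta|$ in the scalar case and $p>|\beta|/(2+\beta)$ for systems; when the latter fails, we construct solutions that blow up at an interior point. The exponents in our bounds are optimal, except possibly for systems with strongly decaying $f$. This answers, for coefficients independent of the gradient, a question of Chevyrev and Gubinelli on the gap between singular ODEs and PDEs.
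\end{abstract}

\tableofcontents

\section{Introduction}

Superlinear damping makes the solutions of a parabolic equation forget their boundary data. The resulting local bounds survive the addition of a singular noise \cite{MW20a,MW20b,CMW23}, and Chevyrev and Gubinelli \cite{CG25} derived them for a large class of systems by a scaling argument. When the noise is multiplied by a non-polynomial function of the solution, their result for PDEs is much weaker than their result for ODEs. If this function and its derivatives are bounded, for instance, any superlinear damping suffices for an ODE, whereas for a PDE they need a degree that grows as the noise becomes rougher. They ask whether this gap can be closed and whether their exponents are optimal.

We show that the answer depends on the dimension of the target space. A scalar equation obeys the ODE bound, apart from a new term caused by the lateral boundary. A system does not, and a restriction on the degree of the damping is necessary.

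\medskip
\textbf{Setting and main results.}
Let $\CL=\partial_t-\Delta$ be the heat operator on $\R^d=\R\times\R^{d-1}$, $d\geq2$. We consider the equation
\begin{equation}\label{eq:main}
\CL\phi=P(\phi,\nabla\phi)+f(\phi)\xi
\end{equation}
for an $\R^m$-valued function $\phi$. The noise $\xi$ is $\R^n$-valued and has parabolic regularity $\beta\in(-2,0)$, which is the whole subcritical range. The drift $P$ is scale-invariant of degree $p>1$ and coercive (Assumptions~\ref{as:P} and~\ref{as:coercive}). The basic example is $-|\phi|^{p-1}\phi$, and all the polynomials of \cite{CG25} are allowed. We set
\[
\alpha=\frac{2}{p-1}\;,\qquad \gamma=\beta+2\;,\qquad N=\lfloor 2/\gamma\rfloor\;,
\]
and make the usual assumption $2/\gamma\notin\N$. As in \cite[Sec.~5.2]{CG25}, we fix $\eta\in\R$ and $q\geq-1$ and measure $f\colon\R^m\to L(\R^n,\R^m)$ by
\begin{equation}\label{eq:fnorm}
\|f\|_k=\max_{0\leq\ell\leq k}\sup_{a\in\R^m}\frac{|D^\ell f(a)|}{(1+|a|)^{\eta+\ell q}}\;.
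\end{equation}
Bounded functions with bounded derivatives correspond to $\eta=q=0$. Three exponents govern the problem:
\begin{equation}\label{eq:exponents}
\Ds=p-\eta+\beta\Big(q+\frac{p+1}2\Big)\;,\qquad
\Do=p-\eta+\beta\,\frac{p+q}2\;,\qquad
\Db=p-\eta+\beta(q+1)\;.
\end{equation}
The first is the smallest. The second is the exponent for rough differential equations in \cite[Sec.~5.2]{CG25}, with H\"older regularity $\gamma/2$ in time.

We interpret \eqref{eq:main} using regularity structures. Admissible models $Z$, their homogeneous norm $\tn{Z}_B$, and solutions are defined in Section~\ref{sec:setup}; they include the adapted models and solutions of \cite{CG25}. In the next two theorems, $\phi$ is a solution on the backward cylinder $B=B_z(R)$, where $R\leq1$, for an admissible model $Z$. The constants depend only on $d,m,n,\beta,\eta,q,P$.

\begin{theorem}[Systems]\label{thm:sys}
Suppose $\Ds>0$ and $\eta>\beta(q+\frac12)$. If $A>0$ and $\|f\|_N\tn{Z}_B\leq A$, then
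\[
|\phi(z)|\lesssim\max\{A^{1/\Ds},\,R^{-\alpha}\}\;.
\]
\end{theorem}

If $\eta\leq\beta(q+\frac12)$, we can apply the theorem with a larger $\eta$ and obtain the bound with any exponent greater than $2/(p\gamma)$ in place of $1/\Ds$. A local bound therefore holds whenever $\Ds>0$.

\begin{theorem}[Scalar equations]\label{thm:scalar}
Suppose $m=1$ and $\Do,\Db>0$. If $A>0$ and $\|f\|_{N+1}\tn{Z}_B\leq A$, then
\[
|\phi(z)|\lesssim\max\{A^{1/\Do},\,(AR^{\beta})^{1/\Db},\,R^{-\alpha}\}\;.
\]
If $\phi$ is periodic in space and the hypotheses on $\phi$ and $Z$ hold on every spatial translate of $B$, then the middle term and the condition $\Db>0$ can be dropped.
\end{theorem}

The third theorem shows that these conditions and exponents cannot be improved. We say that \emph{blow-up occurs} if there are an adapted model on $\R^d$, a radius $R>0$, and a function $\phi$ which is a solution on $B_{(t,0)}(R)$ for all small $t<0$, such that $|\phi(t,0)|\to\infty$ as $t\uparrow0$.

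\begin{theorem}[Optimality]\label{thm:opt}
Let $P$ satisfy Assumption~\ref{as:P} and be independent of $\nabla\phi$. There exist $n\geq 1$, $C>0$ and a smooth $f$, with $\|f\|_k<\infty$ for all $k$, such that the following hold.
\begin{enumerate}[label=(\roman*)]
\item Let $m\geq2$. If $\Ds\leq0$, then blow-up occurs. If $\Ds>0$, then for every $M\geq C$ there are an adapted model and a solution on $B_0(1)$ with
\[
|\phi(0)|\geq M/2\;,\qquad\tn{Z}_{B_0(1)}\leq CM^{\Ds}\;.
\]
\item Let $m=1$. If $\Do\leq0$, then blow-up occurs. If $\Do>0$, then for all $R\leq1$ and $M\geq CR^{-\alpha}$ there are an adapted model and a solution on $B_0(R)$ with
\[
|\phi(0)|\geq M/2\;,\qquad\tn{Z}_{B_0(R)}\leq C\min\{M^{\Do},\,R^{-\beta}M^{\Db}\}\;.
\]
\end{enumerate}
\end{theorem}

Thus, for every $(\eta,q)$, a bound in terms of $A$ and $R$ alone holds for systems if and only if $\Ds>0$, and for scalar equations if and only if $\Do>0$ and $\Db>0$.

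When $q>-1$, the blow-up in (i) happens at a single interior point and the boundary data stay bounded. Since Theorem~\ref{thm:opt} does not use coercivity, we may also take $P=0$, $\eta=q=0$ and $p$ close to $1$. Hence the vector-valued generalised parabolic Anderson model with bounded coefficients can blow up for every $\beta<-1$ allowed above.

\medskip
\textbf{Method of proof.}
Where $|\phi|\approx M$, the function $f$ has size $M^\eta$ and wavelength $w=M^{-q}$. If $\phi$ changes by $w$ over a distance $h$, then $f(\phi)$ can resonate with $\xi$ at scale $h$. This produces a force of size $AM^\eta h^\beta$, to be compared with $M^p$. The exponents \eqref{eq:exponents} come from three choices of $h$. The drift alone gives $h^2=w/M^p$. Boundary data can impose a slope $M/R$, which gives $h=Rw/M$. Finally, a vector-valued solution can rotate at constant modulus with slope $M^{1+1/\alpha}$, which gives $h=wM^{-1-1/\alpha}$. A scalar solution cannot do this, because it is flat at its maxima.

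For Theorem~\ref{thm:sys} we follow \cite{CG25} in rescaling around a point where $\phi$ is large. The rescaled coefficient is now small but oscillates rapidly. We show that the solution is nevertheless Lipschitz down to the wavelength of $f$, and below that scale perturbation theory applies. When $f$ decays, this argument fails near the zero set of $\phi$, and we add an induction on scales.

For Theorem~\ref{thm:scalar} we show that a solution satisfies a viscosity-type inequality wherever a smooth function touches it from above. This needs no lower bound on the solution and no smooth approximation of the model. For Theorem~\ref{thm:opt} we design noises that resonate with a prescribed profile and lock the solution to it.

\medskip
\textbf{Comparison to other results.}
For $\eta=q=0$ and $\gamma<1$, the main theorem of \cite{CG25} requires $p>1+2(N-1)/\gamma$, which excludes cubic damping. It cannot exploit decay of $f$. In the class $q=-1$, Theorem~\ref{thm:sys} has the same exponent as \cite[Sec.~6.3.2]{CG25}, but it allows non-polynomial $f$ with $\eta>|\beta|/2$ rather than $\eta\geq N$. Theorem~\ref{thm:opt} shows that this exponent is optimal in that class.

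The closest result is due to Esquivel and Weber \cite{EW26}, who treat scalar equations with $\eta=q=0$ and $\gamma<1$. Without periodicity they obtain a bound for $p>(2-\gamma)/\gamma$, which is the condition $\Ds>0$. This special case of Theorem~\ref{thm:sys} is therefore essentially theirs. On the torus they reach
\[
p>\frac{2-\gamma}{\gamma}\Big(1-\gamma\,\frac{1-\gamma}{3-\gamma}\Big)\;.
\]
Theorem~\ref{thm:scalar} replaces these two conditions by $p>2-\gamma$ and $p>1$. For example, it gives a local bound for $\CL\phi=-\phi^3+f(\phi)\xi$ with space-time white noise on the line, where $\gamma$ is just below $\frac12$. This case lies just outside the non-periodic range of \cite{EW26}, and Theorem~\ref{thm:opt} shows that no argument valid for systems can reach it using only the size of the model.

For scalar equations without damping, global bounds were obtained for $\beta$ near $-1$ in \cite{CFW24,SZZ26}. Esquivel and Schwarzfischer \cite{ES26} then covered the full subcritical regime on the torus by comparison with solutions started from constants; see also \cite{SS26}. Lemma~\ref{lem:touch} is a local version of their idea, in the spirit of pathwise viscosity solutions \cite{LS98}. For ODEs, bounds with damping go back to \cite{BCMW22}. Exploding examples were built from non-geometric rough paths by Davie \cite{Dav08} and from branched rough paths above the zero path by Ying \cite{Yin26}. Section~\ref{sec:time} uses the same device.

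\medskip
\textbf{Open problems.}
\begin{itemize}
\item \textbf{Strong decay.} For systems with $\eta\leq\beta(q+\frac12)$, we prove only that the best exponent of $A$ lies between $1/\Ds$ and $2/(p\gamma)$. We expect the former value for $P=-|\phi|^{p-1}\phi$.
\item \textbf{Gradient dependence.} We do not treat coefficients $f(\phi,\nabla\phi)$, which \cite{CG25} allows when $\beta>-1$.
\item \textbf{Random noise.} Our counterexamples are deterministic. They do not decide whether blow-up occurs with positive probability for a given Gaussian noise.
\end{itemize}

\subsection{Notation}

For $x=(x_1,\bar x)\in\R\times\R^{d-1}$ let $|x|_\s=\max\{|x_1|^{1/2},|x_2|,\ldots,|x_d|\}$, and for $k\in\N^d$ let $|k|_\s=2k_1+k_2+\cdots+k_d$. We write $\nabla$ for the spatial gradient and set
\[
T_{z,h}(x)=z+(h^2x_1,h\bar x)\;,\qquad B_z(r)=\{x:|x-z|_\s\leq r,\ x_1\leq z_1\}\;,\qquad B_r=B_0(r)\;.
\]
A function $u$ is \emph{caloric} if $\CL u=0$. For a distribution $g$, let
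\[
[g]_{x,s}=\sup_\varphi|\langle g,\varphi^s_x\rangle|\;,\qquad\varphi^s_x=s^{-d-1}\varphi\circ T_{x,s}^{-1}\;,
\]
where $\varphi$ runs over smooth functions supported in $B_1$ with $\|\varphi\|_{C^2}\leq1$. (Test functions whose support reaches the top of the domain of $g$ are handled by continuity.) A partition of unity gives
\begin{equation}\label{eq:partition}
[g]_{x,s}\lesssim\sup_{y\in B_x(s)}[g]_{y,s'}\qquad\text{for }s'\leq s\;.
\end{equation}
We write $X\asymp Y$ if $X\lesssim Y\lesssim X$.

\section{Setup and regularity structures}\label{sec:setup}

\subsection{Drift}

\begin{assumption}\label{as:P}
$P(\phi,\nabla\phi)=P_0(\phi)+P_1(\phi)\nabla\phi$, where $P_0$ is positively homogeneous of degree $p>1$ and smooth away from the origin, and $P_1$ is zero or a homogeneous polynomial of degree $(p-1)/2$.
\end{assumption}

\begin{assumption}[Coercivity]\label{as:coercive}
There is a norm $|\cdot|_*$ on $\R^m$ such that no classical solution of $\CL u=P(u,\nabla u)$ that is continuous on a cylinder $B_r$ satisfies $|u(0)|_*=\sup_{B_r}|u|_*>0$.
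\end{assumption}

By scaling, the coercivity assumption of \cite[Sec.~6.1.1]{CG25} implies Assumption~\ref{as:coercive}. For $P=-|\phi|^{p-1}\phi$ it follows from the maximum principle for $|u|^2$. When $m=1$, solutions that are constant in space show that it forces $P_0(1)<0<P_0(-1)$.

\subsection{Trees and models}

We use the regularity structure of \cite[Sec.~6.1]{CG25}. Let $\mfW$ be its finite set of trees of negative homogeneity. These have the form
\[
X^k\,\Xi_j\prod_i\CI[\tau_i]\qquad\text{or, only if $P_1\neq0$,}\qquad X^k\,\CI^l[\tau_0]\prod_i\CI[\tau_i]\;,
\]
with $\tau_i\in\mfW$ and $|l|_\s=1$. Homogeneities are additive, with $|\Xi_j|=\beta$, $|X^k|=|k|_\s$ and $|\CI^l[\tau]|=|\tau|+2-|l|_\s$. If $\tau\in\mfW$ has $L(\tau)$ noises, then $|\tau|$ equals $L(\tau)\gamma-2$ or $L(\tau)\gamma-1$, so it is not an integer. Right-hand sides take values in the span of $\mfW\cup\{\bone\}$. Solutions take values in the span of $\bone$, $\bar X=(X_2,\ldots,X_d)$ and $\CI[\mfW]$. We set $\CI[\bone]=0$ and write $\mathscr D$ for the abstract spatial gradient.

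For a model $Z=(\Pi,\Gamma)$, the maps $\Gamma_{yx}$ are multiplicative, fix $\Xi_j$, commute with $\mathscr D$, and satisfy
\begin{equation}\label{eq:Gamma}
\Gamma_{yx}\CI[\tau]=\CI[\Gamma_{yx}\tau]+\sum_{|l|_\s<|\tau|+2}g_{yx}(\CI^l[\tau])X^l\;,\qquad
g_{yx}(\CI[\tau])=(\Pi_x\CI[\tau])(y)\;.
\end{equation}

\begin{definition}\label{def:model}
For a model on $B=B_z(R)$, let $\tn{Z}_B$ be the smallest $A\geq0$ such that
\begin{gather*}
[\Pi_x\tau]_{x,s}\leq A^{L(\tau)}s^{|\tau|}\;,\qquad
|g_{yx}(\CI^l[\tau])|\leq A^{L(\tau)}|y-x|_\s^{|\tau|+2-|l|_\s}\;,\\
\|\CL\Pi_x\CI[\tau]-\Pi_x\tau\|_{L^\infty(B)}\leq A^{L(\tau)}R^{|\tau|}\;,
\end{gather*}
for all $\tau\in\mfW$, $|l|_\s<|\tau|+2$, $x,y\in B$ and, in the first bound, $B_x(s)\subset B$. We call $Z$ \emph{admissible} if $\tn{Z}_B<\infty$, $\Pi_x\bone=1$, $\Pi_xX^k\tau=(\cdot-x)^k\Pi_x\tau$ and $\Pi_x\mathscr D=\nabla\Pi_x$.
\end{definition}

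The norm $\tn{Z}_B$ is increasing in $B$. Fix a non-anticipative truncation $K$ of the heat kernel as in \cite[Lem.~5.5]{Hai14}, so that $\CL K=\delta+U$ with $U$ smooth. A model is \emph{adapted} if $\Pi_x\CI[\tau]$ is $K*\Pi_x\tau$ minus its Taylor polynomial at $x$ of order less than $|\tau|+2$. In that case $\CL\Pi_x\CI[\tau]-\Pi_x\tau=U*\Pi_x\tau$. Hence adapted models are admissible, and for $R\leq1$ our norm is bounded by a multiple of the homogeneous norm of \cite[Sec.~6.3]{CG25}.

\subsection{Notion of solution}

Fix a sufficiently small $\zeta>0$, and $\omega<2$ larger than $\zeta-\beta$, $\zeta+1$ and $|\tau|+2$ for all $\tau\in\mfW$. Denote by $\Phi^\tau$ the coefficient of $\tau$ in $\Phi$. The space $\CD^\omega(B)$ of modelled distributions has the norm
\[
\|\Phi\|_{\omega;B}=\sup_{x,\tau}|\Phi_x^\tau|+\sup_{x\neq y,\tau}\frac{|(\Phi_y-\Gamma_{yx}\Phi_x)^\tau|}{|y-x|_\s^{\omega-|\tau|}}\;,
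\]
and similarly for $\CD^\zeta(B)$. We write $\bj u=u\bone+\nabla u\cdot\bar X$ for the Taylor lift of a function. If $\phi=\Phi^{\bone}$, let $\hat f(\Phi)=\sum_\ell\frac1{\ell!}D^\ell f(\phi)(\Phi-\phi\bone)^{\otimes\ell}$, and let $F(\Phi)$ be the part of homogeneity at most $0$ of
\[
\hat f(\Phi)\Xi+\hat P_1(\Phi)\mathscr D\Phi\;.
\]

We recall two results. Suppose $B$ has radius of order one and $\tn{Z}_B\leq1$.

\emph{Reconstruction} (\cite[Thm.~3.10]{Hai14}; see \cite[Sec.~6.7]{CG25} for this one-sided local form). For $F\in\CD^\zeta(B)$ there is a unique distribution $\CR F$ in the interior of $B$ such that $[\CR F-\Pi_xF_x]_{x,s}\lesssim\|F\|_{\zeta;B}s^\zeta$ whenever $B_x(8s)\subset B$. Using $\Pi_yF_y-\Pi_xF_x=\Pi_y(F_y-\Gamma_{yx}F_x)$ and \eqref{eq:partition}, we obtain
\begin{equation}\label{eq:reconst}
[\CR F]_{y,s}\lesssim\|F\|_{\zeta;B}\,s^\beta\;,\qquad[\CR F-\Pi_xF_x]_{y,s}\lesssim\|F\|_{\zeta;B}\,r^\zeta(s/r)^\beta
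\end{equation}
for $B_y(s)\subset B_x(r)$ inside any fixed smaller cylinder with the same centre as $B$.

\emph{Products and composition} (\cite[Thms.~4.7, 4.16]{Hai14}). Suppose $\Phi,\Psi$ lie in a fixed bounded subset of $\CD^\omega(B)$ and their $\bone$-components take values in a ball $V$ of radius of order one. Then
\begin{equation}\label{eq:comp}
\begin{split}
\|F(\Phi)\|_{\zeta;B}&\lesssim\|f\|_{C^N(V)}+\|P_1\|_{L^\infty(V)}\;,\\
\|F(\Phi)-F(\Psi)\|_{\zeta;B}&\lesssim\big(\|f\|_{C^{N+1}(V)}+\|P_1\|_{L^\infty(V)}\big)\|\Phi-\Psi\|_{\omega;B}\;.
\end{split}
\end{equation}
Here $N$ derivatives suffice for the first bound because $\hat f(\Phi)$ is needed only to order $\zeta-\beta\leq N\min\{\gamma,1\}$. The supremum norm of $P_1$ controls its derivatives because its degree is bounded.

\begin{definition}\label{def:sol}
A continuous function $\phi$ is a \emph{solution} on $B$ if there is $\Phi\in\CD^\omega(B)$ such that
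\begin{equation}\label{eq:sol}
\Phi=\phi\bone+\phi'\cdot\bar X+\CI[F(\Phi)]\;,\qquad\CL\phi=\CR F(\Phi)+P_0(\phi)
\end{equation}
for some function $\phi'$. The second identity is understood in the interior of $B$.
\end{definition}

The first identity expresses the coefficient of each $\CI[\tau]$ in $\Phi_x$ as a function of coefficients of strictly lower homogeneity. Therefore $\Phi_x$ is determined by $(\phi(x),\phi'(x))$, and its components of homogeneity less than $1$ are determined by $\phi(x)$.

\begin{remark}
The first identity in \eqref{eq:sol} is the coherence condition of \cite{BCCH21}. Every solution in the sense of \cite[Sec.~6.1]{CG25} is thus a solution in our sense on compact subcylinders. For adapted models and smooth coefficients the converse holds in the interior, since the Schauder estimate \cite[Thm.~5.12]{Hai14} extends $\Phi$ to an order greater than $2$.
\end{remark}

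\subsection{Scaling}

Definition~\ref{def:sol} makes sense for any $f\in C^N$, any continuous $P_0$, and any polynomial $P_1$ of degree at most $(p-1)/2$ (with $P_1=0$ if the structure was built for $P_1=0$). This class is stable under the following operation.

Let $\tn{Z}_B\leq A$ with $A>0$, and let $h,w>0$ and $b\in\R^m$. \emph{Rescaling by $(z,h,b,w)$} replaces $\phi$ by $\tilde\phi=(\phi\circ T_{z,h}-b)/w$. Conjugating the model by $\tau\mapsto A^{-L(\tau)}h^{-|\tau|}\tau$ and composing with $T_{z,h}$ gives an admissible model of norm at most $1$ on $T_{z,h}^{-1}B$. Directly from the definitions, $\tilde\phi$ is a solution for this model with coefficients
\begin{equation}\label{eq:scaling}
\tilde f(a)=\frac{Ah^\gamma}{w}f(b+wa)\;,\qquad\tilde P_1(a)=hP_1(b+wa)\;,\qquad\tilde P_0(a)=\frac{h^2}{w}P_0(b+wa)\;.
\end{equation}
If $\tn{Z}_B\leq1$, we always take $A=1$. By the same dilation of the noise, we may assume in Theorems~\ref{thm:sys} and~\ref{thm:scalar} that $f$ has norm at most $1$ and that $\tn{Z}_B\leq A$.

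\section{Local bounds}

In this section the coefficients belong to the general class just described, and $\tn{Z}\leq1$ on the cylinders under consideration.

\subsection{Linear estimates}

\begin{lemma}\label{lem:heat}
Suppose $[g]_{x,s}\leq\mathsf m(s)$ whenever $B_x(s)\subset B_z(R)$, where $\mathsf m$ is non-increasing. If the first sum below is finite, there is a continuous $v$ on $B_z(R/2)$ with $\CL v=g$ and
\[
\|v\|_\infty\lesssim\sum_{s\in2^{-\N}R}s^2\mathsf m(s)\;,\qquad|v(x)-v(y)|\lesssim\sum_{s\in2^{-\N}R}s^2\mathsf m(s)\min\{1,|x-y|_\s/s\}\;.
\]
\end{lemma}

\begin{proof}
Take $v=G*(\chi g)$, where $G$ is the heat kernel and $\chi$ is a smooth cutoff equal to $1$ on $B_z(R/2)$ and vanishing at distance $3R/4$ from $z$. Split $G$ into dyadic pieces $G_s$ with $s\leq R/16$ and a smooth remainder, which we treat as a piece at scale $R$. Up to constants, $\chi G_s(x-\cdot)$ is $s^2$ times a test function at scale $s$. Taking the increment between $x$ and $y$ gains a factor $|x-y|_\s/s$ when $|x-y|_\s\leq s$.
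\end{proof}

The next lemma is a kernel-free Schauder estimate. Its proof is the classical iteration of caloric approximations, as in \cite{Caf89}.

\begin{lemma}\label{lem:schauder}
Fix $0<r<r'$ and $\omega'\in[\omega,2)$. Suppose $F\in\CD^\zeta(B_{r'})$, $u$ is continuous, $g$ is bounded, and $\CL u=\CR F+g$ on $B_{r'}$. Then there is a unique $u'$ such that $\Phi=u\bone+u'\cdot\bar X+\CI[F]$ belongs to $\CD^{\omega'}(B_r)$, and
\[
\|\Phi\|_{\omega';B_r}\lesssim\CN:=\|u\|_\infty+\|g\|_\infty+\|F\|_{\zeta;B_{r'}}\;.
\]
\end{lemma}

\begin{proof}
Fix $x\in B_{(r+r')/2}$ and put $v=u-\Pi_x\CI[F_x]$. By Definition~\ref{def:model}, both $v$ and $\CL v-(\CR F-\Pi_xF_x)$ are functions bounded by a multiple of $\CN$. By \eqref{eq:reconst} and Lemma~\ref{lem:heat}, for each small dyadic $s$ there is a caloric $v_s$ with $|v-v_s|\lesssim\CN s^2$ on $B_x(s)$.

The difference $v_s-v_{2s}$ is caloric and $O(\CN s^2)$ on $B_x(s)$. Its gradient at $x$ is therefore $O(\CN s)$, and on $B_x(s/2)$ it differs from its spatially affine Taylor polynomial at $x$ by $O(\CN|y-x|_\s^2)$. Hence $u'(x)=\lim_{s\to0}\nabla v_s(x)$ exists and is $O(\CN)$. Summing over $s\gtrsim|y-x|_\s$ costs a logarithm and gives
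\begin{equation}\label{eq:expansion}
|u(y)-(\Pi_x\Phi_x)(y)|\lesssim\CN|y-x|_\s^{\omega'}
\end{equation}
for $y$ near $x$ with $y_1\leq x_1$.

Consider $\Phi_y-\Gamma_{yx}\Phi_x$ for such $y$, and let $s=|y-x|_\s$. Its $\bone$-component is bounded by \eqref{eq:expansion}. By \eqref{eq:Gamma}, its $\CI[\tau]$-component is $(F_y-\Gamma_{yx}F_x)^\tau$, which is $O(\CN s^{\zeta-|\tau|})$. Next, \eqref{eq:expansion} at the base points $x$ and $y$ shows that $\Pi_y(\Phi_y-\Gamma_{yx}\Phi_x)=O(\CN s^{\omega'})$ on $B_y(s)$. All its terms except the $\bar X$-term already obey this bound, so the $\bar X$-component is $O(\CN s^{\omega'-1})$. The case $y_1>x_1$ follows from $\Phi_y-\Gamma_{yx}\Phi_x=-\Gamma_{yx}(\Phi_x-\Gamma_{xy}\Phi_y)$, and distant points are handled by the supremum bounds. Finally, \eqref{eq:expansion} determines $u'$ because $\omega'>1$.
\end{proof}

\subsection{Small coefficients}

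We write $\mathsf d(y)=1-|y|_\s$, so that $B_y(\mathsf d(y))\subset B_1$ for $y\in B_1$.

\begin{lemma}\label{lem:small}
There is $\eps_0>0$ with the following property. Let $\phi$ be a solution on $B_1$ with $|\phi|\leq1$, and suppose $\|f\|_{C^N}+\|P_1\|_\infty+\|P_0\|_\infty\leq\eps\leq\eps_0$ on $\{|a|\leq1\}$. Then, for $B_x(s)\subset B_{1/2}$,
\begin{align}
[\CL\phi]_{x,s}&\lesssim\eps s^\beta\;,\label{eq:small1}\\
[\CL\phi-P_1(0)\nabla\phi-P_0(0)]_{x,s}&\lesssim\big(\|f\|_{C^N}+\|P_1-P_1(0)\|_\infty+\|P_0-P_0(0)\|_\infty\big)s^\beta\;.\label{eq:small2}
\end{align}
\end{lemma}

\begin{proof}
Let $\|\Phi\|_{y,r}$ be the $\CD^\omega(B_1)$-norm of $\Phi$ after rescaling by $(y,r,0,1)$. It is increasing in $r$, and the rescaling does not increase the coefficients if $r\leq1$. Let $C_1\geq1$ be the constant in Lemma~\ref{lem:schauder} for the radii $1$ and $2$. Consider the statement
\begin{equation}\label{eq:ind1}
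\|\Phi\|_{y,\kappa\mathsf d(y)}\leq2C_1\qquad\text{for all $y$ with $\mathsf d(y)>0$}\;.
\end{equation}
It holds for small $\kappa$, because $\Phi\in\CD^\omega(B_1)$ and $|\phi|\leq1$.

Suppose it holds for some $\kappa\leq1/8$, and put $r=2\kappa\mathsf d(y)$. Every $x\in B_y(2r)$ has $\mathsf d(x)\geq\mathsf d(y)/2$, so $\|\Phi\|_{x,r/4}\leq2C_1$. Hence $\|\Phi\|_{y,2r}\lesssim1$. Now \eqref{eq:comp} and Lemma~\ref{lem:schauder} give $\|\Phi\|_{y,r}\leq C_1(1+C\eps)$, which is at most $2C_1$ if $\eps_0$ is small. So \eqref{eq:ind1} holds for $2\kappa$, and by iteration for $\kappa=1/8$.

It follows that $\|\Phi\|_{\omega;B_{3/4}}\lesssim1$, and \eqref{eq:small1} follows from \eqref{eq:comp} and \eqref{eq:reconst}. The reconstruction of $\mathscr D\Phi$ is $\nabla\phi$, so the same argument with $P_i-P_i(0)$ in place of $P_i$ gives \eqref{eq:small2}.
\end{proof}

\subsection{Oscillating coefficients}

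In the next lemma the higher derivatives of $f$ may be arbitrarily large.

\begin{lemma}\label{lem:osc}
There are $\eps_1,c_1>0$ with the following property. Let $w\in(0,1]$ and $\eps\leq\eps_1$, and let $\phi$ be a solution on $B_1$ with $|\phi|\leq1$. Suppose that, on $\{|a|\leq2\}$,
\[
|D^\ell f|\leq\eps w^{-\beta-\ell}\quad(0\leq\ell\leq N)\;,\qquad|P_1|+|P_0|\leq\eps\;.
\]
Then $|\phi-\phi(y)|\leq w$ on $B_y(c_1w)$ for all $y\in B_{3/4}$, and $[\CL\phi]_{x,s}\lesssim\eps s^\beta$ for $B_x(s)\subset B_{1/2}$.
\end{lemma}

\begin{proof}
Consider the statement
\begin{equation}\label{eq:ind2}
|\phi-\phi(y)|\leq w\quad\text{on }B_y(\kappa w\,\mathsf d(y))\qquad\text{for all }y\in B_1\;.
\end{equation}
It holds for small $\kappa$ by uniform continuity. Let $\Lambda\geq16$, to be chosen, and suppose it holds for some $\kappa\leq1/\Lambda$. Fix $y$ with $\mathsf d(y)>0$ and put
\[
h=\tfrac12\kappa w\,\mathsf d(y)\leq w\;,\qquad R=\Lambda h/w\leq\tfrac12\mathsf d(y)\;.
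\]
For $x\in B_y(R)$ we have $|\phi-\phi(x)|\leq w$ on $B_x(h)$. After rescaling by $(x,h,\phi(x),w)$, the coefficients are bounded by a multiple of $\eps(h^\gamma w^{1-\gamma}+h+h^2/w)\lesssim\eps w$. Lemma~\ref{lem:small} and \eqref{eq:partition} therefore give
\begin{equation}\label{eq:force}
[\CL\phi]_{x,s}\lesssim\eps w^2h^{-2}\max\{1,(s/h)^\beta\}\qquad\text{for }B_x(s)\subset B_y(R)\;.
\end{equation}
By Lemma~\ref{lem:heat}, we can write $\phi=u+v$ on $B_y(R/2)$, where $u$ is caloric, $|v|\lesssim\eps\Lambda^2$, and the oscillation of $v$ on $B_y(4h)$ is $O(\eps w^2R/h)=O(\eps\Lambda w)$. The oscillation of $u$ on $B_y(4h)$ is $O((1+\eps\Lambda^2)h/R)$. In total,
\[
|\phi-\phi(y)|\leq C(\Lambda^{-1}+\eps\Lambda)w\qquad\text{on }B_y(4h)\;.
\]
We choose $\Lambda$ large and then $\eps_1$ small, so that the right-hand side is at most $w$. Then \eqref{eq:ind2} holds for $2\kappa$, and by iteration for $\kappa=1/\Lambda$. This proves the first claim. The second follows from \eqref{eq:force} with $h\asymp w$, together with \eqref{eq:partition}.
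\end{proof}

\section{Systems}

Put $\sigma=1+\eta-\beta q$. The hypothesis $\eta>\beta(q+\frac12)$ reads $\sigma>\gamma/2$, and $\Ds=\gamma+\gamma/\alpha-\sigma$.

Let $\|f\|_N\leq1$ and $\tn{Z}\leq A$, and rescale by $(y,M^{-1/\alpha},0,M)$ with $M\geq1$. This leaves $P$ unchanged. By \eqref{eq:fnorm} and \eqref{eq:scaling}, the new noise coefficient satisfies
\begin{equation}\label{eq:class}
|D^\ell f(a)|\leq\eps\,\rho(a)^{\sigma-1}w(a)^{-\beta-\ell}\qquad(0\leq\ell\leq N)\;,
\end{equation}
where
\[
\eps=AM^{-\Ds}\;,\qquad\rho(a)=|a|+M^{-1}\;,\qquad w(a)=M^{-1-q}\rho(a)^{-q}\leq\rho(a)\;.
\]
The right-hand side of \eqref{eq:class} can be very large near $a=0$. We first show that this does not destroy continuity.

\subsection{Equicontinuity}

\begin{lemma}\label{lem:equi}
Let $\sigma>\gamma/2$ and $C_0>0$. Let $u$ be a solution on $B_1$ with $\rho(u)\leq C_0$, where $\tn{Z}_{B_1}\leq1$, $P$ satisfies Assumption~\ref{as:P}, and $f$ satisfies \eqref{eq:class} with $\eps\leq1$. Then $u$ is H\"older continuous on $B_{1/4}$, with exponent and constant independent of $M,f,Z,u$.
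\end{lemma}

\begin{proof}
Set $\nu=\max\{0,1-\sigma/\gamma\}<\frac12$ and $\theta=\min\{\gamma,1\}$.

\emph{Step 1: cylinders of small relative oscillation.} Let $\rho=\rho(u(y))$ and suppose
\begin{equation}\label{eq:good}
B_y(2h)\subset B_1\;,\qquad|u-u(y)|\leq\rho/4\ \text{ on }B_y(2h)\;,\qquad h\rho^{-\nu}\leq c\;,
\end{equation}
for a small constant $c$. Rescale by $(y,2h,u(y),\rho/4)$. On $\{|a|\leq2\}$, the new coefficients satisfy
\[
|D^\ell\tilde f|\lesssim h^\gamma\rho^{\sigma-\gamma}\tilde w^{-\beta-\ell}\;,\qquad|\tilde P_1|+|\tilde P_0|\lesssim h\;,\qquad\tilde w=w(u(y))/\rho\leq1\;.
\]
Since $h^\gamma\rho^{\sigma-\gamma}+h\lesssim(h\rho^{-\nu})^\theta$, Lemma~\ref{lem:osc} gives
\begin{equation}\label{eq:goodbound}
[\CL u]_{y,h}\lesssim\rho h^{-2}(h\rho^{-\nu})^\theta\;.
\end{equation}

\emph{Step 2: induction on scales.} We claim that there are $\Lambda,\kappa_0>0$ such that
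\begin{equation}\label{eq:claim}
[\CL u]_{y,h}\leq\Lambda Sh^{-2}\kappa^\theta
\end{equation}
whenever $B_y(8h)\subset B_1$, $\sup_{B_y(8h)}\rho(u)\leq S\leq C_0$ and $\kappa:=hS^{-\nu}\leq\kappa_0$. We will choose a small $\delta>0$, then a large $\Lambda$, then a small $\kappa_0$. Implicit constants do not depend on these choices.

For $h$ sufficiently small, depending on $u$ and $M$, \eqref{eq:good} holds by uniform continuity and $\rho\geq1/M$. Then \eqref{eq:claim} follows from \eqref{eq:goodbound}, as $\nu\theta<1$. It thus suffices to prove the claim at radius $h$, assuming it at all radii up to $h/4$.

Put $\bar u=S^{-1}u\circ T_{y,h}$. The induction hypothesis and \eqref{eq:partition} give $[\CL\bar u]_{x,s}\lesssim\Lambda\kappa^\theta s^{\theta-2}$ for $B_x(s)\subset B_6$. If $\kappa_0$ is small, Lemma~\ref{lem:heat} provides a caloric $v$ with
\[
|\bar u-v|\leq\delta\qquad\text{on }B_3\;.
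\]
In particular $|v|\leq2$, so the derivatives of $v$ are bounded on $B_2$. Define
\[
s(x)=\frac{c'\delta}{|\nabla v(x)|+\sqrt\delta}\;,\qquad\text{so that}\quad\delta\lesssim s(x)\leq c'\sqrt\delta\;.
\]
Take $c'$ to be a small constant and let $x\in B_1$. Among the points of $B_2$ within distance $8s(x)$ of $x$, the function $s$ varies by at most a factor $2$ and $v$ differs from $v(x)$ by at most $\delta$. A Whitney partition of unity therefore yields cylinders $Q_i=B_{x_i}(s_i)$ of bounded overlap, with $x_i\in B_1$ and $s_i=s(x_i)$, such that
\begin{equation}\label{eq:whitney}
[\CL\bar u]_{0,1}\lesssim\sum_i|Q_i|\,[\CL\bar u]_{x_i,s_i}\;.
\end{equation}
On $B_{x_i}(8s_i)$ we have $|\bar u-\bar u(x_i)|\leq3\delta$. Let $\rho_i=|\bar u(x_i)|+(MS)^{-1}\leq1$.

If $\rho_i\geq12\delta$, then \eqref{eq:good} holds at the point $T_{y,h}(x_i)$ with radius $hs_i$, because $hs_i(S\rho_i)^{-\nu}\leq\delta^{1/2-\nu}\kappa$. By \eqref{eq:goodbound}, $[\CL\bar u]_{x_i,s_i}\lesssim\delta^{-2}\kappa^\theta$.

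If $\rho_i<12\delta$, we apply the induction hypothesis at the same point and radius, with $15\delta S$ in place of $S$. This gives
\[
[\CL\bar u]_{x_i,s_i}\lesssim\Lambda\,\delta s_i^{-2}\,(\delta^{1/2-\nu}\kappa)^\theta\;.
\]
On these cylinders $|v|\leq16\delta$, so
\begin{equation}\label{eq:energy}
\sum_{\rho_i<12\delta}|Q_i|\,\delta s_i^{-2}\lesssim\int_{B_{3/2}\cap\{|v|\leq16\delta\}}\big(1+\delta^{-1}|\nabla v|^2\big)\lesssim1\;.
\end{equation}
For the last bound, note that $J=(\delta^2+|v|^2)^{1/2}$ is bounded and satisfies $-\CL J\geq\delta^2J^{-3}|\nabla v|^2$, and integrate this inequality against a cutoff.

Combining \eqref{eq:whitney} and \eqref{eq:energy}, we obtain
\[
[\CL\bar u]_{0,1}\leq C\big(\delta^{-2}+\Lambda\delta^{(1/2-\nu)\theta}\big)\kappa^\theta\;.
\]
Since $\nu<\frac12$, we can choose $\delta$ and then $\Lambda$ so that this is at most $\Lambda\kappa^\theta$. This proves \eqref{eq:claim}.

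\emph{Step 3.} Taking $S=C_0$ and using \eqref{eq:partition}, we get $[\CL u]_{x,s}\lesssim s^{\theta-2}$ for $B_x(s)\subset B_{3/4}$. The conclusion follows from Lemma~\ref{lem:heat} and the interior estimates for caloric functions.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:sys}}

Suppose the theorem fails. Then for every $j\geq1$ there is a solution $\phi_j$ on a cylinder $B_{z_j}(R_j)$, with $\|f_j\|_N\leq1$ and $\tn{Z_j}\leq A_j$, such that
\[
|\phi_j(z_j)|_*\geq j\max\{A_j^{1/\Ds},R_j^{-\alpha}\}\;.
\]
We select a point as in \cite{PQS07,CG25}. Let $y_j$ maximise $|\phi_j(y)|_*(R_j-|y-z_j|_\s)^\alpha$, and put $M_j=|\phi_j(y_j)|_*\geq|\phi_j(z_j)|_*$. Then
\[
M_j^{-1/\alpha}\leq j^{-1/\alpha}(R_j-|y_j-z_j|_\s)\;.
\]
For large $j$, rescaling by $(y_j,M_j^{-1/\alpha},0,M_j)$ thus gives solutions $u_j$ on $B_1$ with
\[
|u_j(0)|_*=1\;,\qquad|u_j|_*\leq(1-j^{-1/\alpha})^{-\alpha}\;.
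\]
Their noise coefficients satisfy \eqref{eq:class} with $M_j\to\infty$ and $\eps_j=j^{-\Ds}\to0$. By Lemma~\ref{lem:equi}, a subsequence converges uniformly on $B_{1/4}$ to some $u$ with $|u|_*\leq1=|u(0)|_*$. We show that $u$ solves $\CL u=P(u,\nabla u)$ near $0$, which contradicts Assumption~\ref{as:coercive}.

Fix $b>0$ with $|u_j(0)|\geq4b$ for all $j$. For a small $r$, independent of $j$, we have $|u_j-u_j(0)|\leq b$ on $B_r$. Rescale by $(0,r,u_j(0),b)$, and call the result $\bar u_j$. On $\{|a|\leq2\}$, its drift coefficients $P_{0,j},P_{1,j}$ have $C^1$-norm $O(r)$, and its noise coefficient satisfies
\[
|D^\ell\bar f_j|\lesssim\eps_jw_j^{-\beta-\ell}\;,\qquad w_j=M_j^{-1-q}\;.
\]
We may assume $w_j\to0$. This is automatic if $q>-1$, and if $q=-1$ we replace $(\eps_j,w_j)$ by $(\eps_j^{1/2},\eps_j^{1/4})$.

For $r$ small and $j$ large, Lemma~\ref{lem:osc} shows that $|\bar u_j-\bar u_j(y)|\leq w_j$ on $B_y(h_j)$ for $y\in B_{1/2}$, where $h_j=c_1w_j$. Now rescale by $(y,h_j,\bar u_j(y),w_j)$ and apply \eqref{eq:small2}. The bracket on its right-hand side is $O(\eps_jw_j+w_j^2)$. Undoing this rescaling multiplies it by $w_j/h_j^2\asymp1/w_j$. Fix a smooth $\varphi$ supported in $B_1$ with integral $1$, and set $v_j(y)=\langle\bar u_j,\varphi_y^{h_j/2}\rangle$. We have shown that, on $B_{1/2}$,
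\[
|v_j-\bar u_j|\lesssim w_j\;,\qquad|\nabla v_j|\lesssim1\;,\qquad|\CL v_j-P_{1,j}(\bar u_j)\nabla v_j-P_{0,j}(\bar u_j)|\lesssim\eps_j+w_j\;.
\]
The gradients converge weakly-$*$ in $L^\infty$, and the coefficients converge uniformly. Hence $u$ has bounded gradient and solves $\CL u=P(u,\nabla u)$ in the sense of distributions on $B_{r/2}$. Since $u$ does not vanish there, it is a classical solution by parabolic regularity. This is the desired contradiction.\qed

\section{Scalar equations}

Throughout this section $m=1$.

\subsection{Touching from above}

The following lemma places no restriction on the size of $\phi$ from below, nor on the size of the coefficients outside $[-2,2]$.

\begin{lemma}\label{lem:touch}
There are $\eps_2,C>0$ with the following property. Let $\tn{Z}_{B_4}\leq1$, let $\phi$ be a solution on $B_4$, and suppose
\[
\|f\|_{C^{N+1}([-2,2])}+\|P_1\|_{L^\infty([-2,2])}\leq\eps\;,\qquad0<\eps\leq\eps_2\;.
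\]
If $\psi$ is smooth, $\|\psi\|_{C^2(B_4)}\leq1$, $\phi\leq\psi$ on $B_1$ and $\phi(0)=\psi(0)$, then
\[
\inf_{B_1}\CL\psi\leq\sup_{[-2,2]}P_0+C\eps\;.
\]
\end{lemma}

\begin{proof}
\emph{Step 1: comparison functions.} Fix a smooth cutoff $\chi$ that equals $1$ near $B_1$ and vanishes where $|x|_\s\geq2$. For $F\in\CD^\zeta(B_3)$, let $\chi F$ be the truncated product of $\bj\chi$ and $F$, extended by zero to $B_4$. Its reconstruction is $\chi\CR F$. As in Lemma~\ref{lem:heat}, the function $G*(\chi\CR F)$ is bounded by a multiple of $\|F\|_{\zeta;B_3}$. Let $\mathcal KF$ be its lift from Lemma~\ref{lem:schauder}. Then $\mathcal K\colon\CD^\zeta(B_3)\to\CD^\omega(B_3)$ is linear and bounded.

Let $b(x)=-x_1+\sum_{i\geq2}x_i^2$, and let $\Lambda$ be a constant to be chosen. For $|c|\leq\Lambda\eps$ put $\psi_c=\psi+\Lambda\eps b+c$. If $\eps_2$ is small in terms of $\Lambda$, then by \eqref{eq:comp} the map
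\[
W\mapsto\mathcal KF(\bj\psi_c+W)
\]
is a contraction of the ball of radius $1/4$ in $\CD^\omega(B_3)$. Its fixed point $W_c$ depends continuously on $c$ and has norm at most $C_1\eps$, with $C_1$ independent of $\Lambda$. We take $\Lambda=3C_1$. On $B_1$, the modelled distribution $\Psi_c=\bj\psi_c+W_c$ satisfies the first identity in \eqref{eq:sol}. Its $\bone$-component $u_c$ takes values in $[-2,2]$ and satisfies
\[
\CL u_c=\CR F(\Psi_c)+\CL\psi_c\;,\qquad|u_c-\psi_c|\leq C_1\eps\;.
\]

\emph{Step 2: sliding.} The minimum of $u_c-\phi$ over $B_1$ is positive for $c=2C_1\eps$ and non-positive for $c=-C_1\eps$. So it vanishes for some $c$ between these values, and is attained at a point $y$. On the parabolic boundary of $B_1$ we have $b\geq1$, hence $u_c-\phi\geq C_1\eps$. Therefore $B_y(r)\subset B_1$ for all small $r$.

Since $u_c(y)=\phi(y)$, the components of $\Psi_c$ and $\Phi$ of homogeneity less than $1$ agree at $y$. Writing $u_c'$ for the $\bar X$-component of $\Psi_c$, we get
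\[
0\leq u_c(x)-\phi(x)=(u_c'-\phi')(y)\cdot(\bar x-\bar y)+o(|x-y|_\s)\;.
\]
Thus $u_c'(y)=\phi'(y)$. Consequently $\Psi_c$ and $\Phi$ agree at $y$, and so do $F(\Psi_c)$ and $F(\Phi)$.

\emph{Step 3: the inequality at $y$.} By the second bound in \eqref{eq:reconst} and Lemma~\ref{lem:heat}, for small $r$ there is $v_r$ on $B_y(r)$ with
\[
\CL v_r=\CR\big(F(\Psi_c)-F(\Phi)\big)\;,\qquad\|v_r\|_\infty=O(r^{2+\zeta})\;.
\]
The constant may depend on $\phi$, but not on $r$. The function $u_c-\phi-v_r$ is at least $-O(r^{2+\zeta})$ on $B_y(r)$, and
\[
\CL(u_c-\phi-v_r)=g:=\CL\psi_c-P_0(\phi)\;.
\]
The function $g$ is continuous. If $g(y)>0$, we compare with a multiple of $r^2-b(\cdot-y)$ by the maximum principle and find $(u_c-\phi-v_r)(y)\gtrsim r^2$ for small $r$. This is impossible, since the left-hand side equals $-v_r(y)$. Hence $g(y)\leq0$, which gives $\CL\psi(y)\leq P_0(\phi(y))+C\eps$ with $\phi(y)\in[-2,2]$.
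\end{proof}

\subsection{Proof of Theorem~\ref{thm:scalar}}

We take $z=0$, $\|f\|_{N+1}\leq1$ and $\tn{Z}\leq A$. It suffices to bound $\phi$ from above, since $-\phi$ solves an equation of the same type. Away from the parabolic boundary of $B_R$, define $\lambda>0$ and $\Psi$ by
\[
\lambda^{-2}=\frac1{R^2+x_1}+\sum_{i=2}^d\Big(\frac1{(R-x_i)^2}+\frac1{(R+x_i)^2}\Big)\;,\qquad
\Psi=\lambda^{-\alpha}+A^{1/\Do}+(A\lambda^\beta)^{1/\Db}\;.
\]
Then $\lambda(0)\asymp R$, $|D^k\Psi|\lesssim\Psi\lambda^{-|k|_\s}$, and $\Psi\to\infty$ at the parabolic boundary. We must bound $\Lambda=\sup\phi/\Psi$.

Suppose $\Lambda$ is large. It is attained at a point $y$. Put $M=\phi(y)=\Lambda\Psi(y)$ and $r=\lambda(y)\leq1$, so that
\begin{equation}\label{eq:largeM}
r^{-1}\leq(M/\Lambda)^{1/\alpha}\;,\qquad A\leq(M/\Lambda)^{\Do}\;,\qquad Ar^\beta\leq(M/\Lambda)^{\Db}\;.
\end{equation}
For small constants $c$ and $b$, chosen in this order, set
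\[
w=bM^{-q}\leq bM\;,\qquad h=c\min\{rw/M,\,(wM^{-p})^{1/2}\}\;.
\]
Rescale by $(y,h,M,w)$. If $c$ is small, then $B_y(4h)\subset B_R$, and $\psi=(\Lambda\Psi\circ T_{y,h}-M)/w$ has $C^2(B_4)$-norm at most $1$. It touches the rescaled solution from above at $0$. By \eqref{eq:scaling}, the rescaled coefficients obey the bound of Lemma~\ref{lem:touch} with
\[
\eps=C\big(AM^\eta h^\gamma/w+hM^{(p-1)/2}\big)\;.
\]
Using the definition of $h$, then \eqref{eq:exponents} and \eqref{eq:largeM}, we find
\begin{align*}
\frac{\eps w}{h^2M^p}&\lesssim AM^{\eta-p}h^\beta+M^{-(p+1)/2}w/h\\
&\lesssim C_b\big(Ar^\beta M^{-\Db}+AM^{-\Do}\big)+r^{-1}M^{-1/\alpha}+(w/M)^{1/2}\\
&\leq C_b\big(\Lambda^{-\Db}+\Lambda^{-\Do}\big)+\Lambda^{-1/\alpha}+b^{1/2}=:\mu\;.
\end{align*}
We can make $\mu$ as small as we wish by taking $b$ small and then $\Lambda$ large. Since $h^2M^p\leq w$, we also have $\eps\lesssim\mu$, so Lemma~\ref{lem:touch} applies. In the original variables it gives
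\[
-CMr^{-2}\leq P_0(1)(M/2)^p+C\mu M^p\;.
\]
But $Mr^{-2}\leq\Lambda^{-2/\alpha}M^p$ and $P_0(1)<0$, so this is impossible for small $\mu$ and large $\Lambda$. Hence $\Lambda\lesssim1$.

In the periodic case we take $\lambda^2=R^2+x_1$ and $\Psi=\lambda^{-\alpha}+A^{1/\Do}$. The supremum is again attained. As $\Psi$ depends only on time, the bound on $\psi$ requires only that $Mh^2/(wr^2)$ be small. By \eqref{eq:largeM}, this holds for $h=c(wM^{-p})^{1/2}$. The same computation then applies without the terms involving $\Db$.\qed

\section{Optimality}

In this section $P_1=0$, and implicit constants may depend on $f$. We use complex notation: a complex component of $f$ or $\xi$ stands for two real ones, and $f(\phi)\xi$ denotes the real part of the product.

Let $\vartheta$ be a primitive of $r\mapsto r^q$ on $(0,\infty)$ and let $H(a)=|a|^qa$. Let $V\subset\R^m$ consist of $2m-1$ vectors, any $m$ of which are linearly independent. We take a smooth $f$ whose components, for $|a|\geq1$, are
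\begin{equation}\label{eq:fexample}
f_0(a)=|a|^\eta e_1\;,\qquad f_j(a)=|a|^\eta e^{\ii\vartheta(|a|)}e_j\;,\qquad f_{v,j}(a)=|a|^\eta e^{\ii v\cdot H(a)}e_j\;,
\end{equation}
where $1\leq j\leq m$, $v\in V$, and $(e_j)$ is the standard basis. Since $q\geq-1$, we have $\|f\|_k<\infty$ for all $k$.

\subsection{Resonance in time}\label{sec:time}

\begin{proposition}\label{prop:time}
If $\Do\leq0$, then blow-up occurs. If $\Do>0$, then for all large $M$ there are an adapted model with $\tn{Z}_{B_1}\lesssim M^{\Do}$ and a solution on $B_1$, constant in space, with $|\phi(0)|=M$.
\end{proposition}

\begin{proof}
\emph{The model.} Consider the trees $\tau_j=\Xi_j\,\CI[\Xi_0]^{N-1}$, $1\leq j\leq m$, where $\Xi_0$ is the noise symbol attached to $f_0$. They have homogeneity $N\gamma-2\in(-1,0)$. A tree with more than $N$ noises, or with $N$ noises and a factor $X^k\neq\bone$, has positive homogeneity. Therefore $\tau_j$ does not occur in $\Gamma\tau-\tau$ for any $\tau\in\mfW$ and any $\Gamma$ in the structure group.

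Given distributions $\Theta_j$ that depend only on time, we can thus define a model by
\[
\Pi_x\tau_j=\Theta_j\;,\qquad\Pi_x\tau=0\quad\text{for all other }\tau\in\mfW\;,
\]
and by adaptedness on $\CI[\mfW]$. If $[\Theta]_{x,s}\leq A^Ns^{N\gamma-2}$ for all $x$ and $s\leq 1$, then $\tn{Z}\lesssim A$ by the classical Schauder estimate.

\emph{The solution.} At a point where $\phi=re_1$ with $r>1$, the coefficient of $\tau_j$ in $F(\Phi)$ is
\[
\frac{r^{(N-1)\eta}}{(N-1)!}\,\partial_r^{N-1}\big(r^\eta e^{\ii\vartheta(r)}\big)e_j=:b(r)e^{\ii\vartheta(r)}e_j\;.
\]
For large $r$ we have $|b(r)|\asymp r^{N\eta+(N-1)q}$ and $|b'(r)|\lesssim|b(r)|/r$. (If $q=-1$, this uses that $r^\eta e^{\ii\vartheta}$ is a multiple of $r^{\eta+\ii}$.) For $\delta\in[0,1]$ and a large constant $c_0$, let
\[
r(t)=c_0(\delta^2-t)^{-\alpha/2}\;,\qquad\phi=r(t)e_1\;.
\]
Then $\dot r$ is a constant multiple of $r^p$, and $\dot\phi-P_0(\phi)=r^pe$ for a fixed vector $e\in\R^m$. For $-2<t<\delta^2$ define
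\[
\Theta=\chi(t)\,r^p\,b(r)^{-1}e^{-\ii\vartheta(r)}e\in\mathbb C^m\;.
\]
Here $\chi=1$ on $[-3/2,\delta^2/4)$, $\chi$ is cut off at unit scale near $-2$, and, if $\delta>0$, it is cut off at scale $\delta^2$ before $\delta^2/2$.

Define $\Phi$ by the first identity in \eqref{eq:sol} with $\phi'=0$. Its coefficients are smooth functions of time, and those of trees containing $\bar X$ vanish. The maps $\Gamma_{yx}$ fix the remaining symbols, except that they add $((K*\Theta_j)(y)-(K*\Theta_j)(x))\bone$ to $\CI[\tau_j]$. All increments are therefore locally $O(|y_1-x_1|)$, so $\Phi$ is locally in $\CD^\omega$ for $t<\delta^2/4$. By construction $\CR F(\Phi)=r^pe$ where $\chi=1$, so $\phi$ is a solution there.

\emph{The size of $\Theta$.} Split $\Theta$ smoothly into pieces $\Theta^{(k)}$ on which $r\asymp2^k$; if $\delta=0$, their sum defines $\Theta$ on all of $\R$. Put $h_k=2^{-k(p+q)/2}$. On the $k$-th piece, the phase $\vartheta(r(t))$ has derivative of order $h_k^{-2}$, and the amplitude is
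\[
O\big(2^{k(p-N\eta-(N-1)q)}\big)=O\big(2^{kN\Do}h_k^{N\gamma-2}\big)\;.
\]
One integration by parts shows that the primitive of $\Theta^{(k)}$ is bounded by $h_k^2$ times this quantity. Hence
\[
[\Theta^{(k)}]_{x,s}\lesssim2^{kN\Do}h_k^{N\gamma-2}\min\{1,h_k^2/s^2\}\;.
\]
Since $0<N\gamma<2$, summing over $k$ gives $[\Theta]_{x,s}\lesssim s^{N\gamma-2}\sup_k2^{kN\Do}$. If $\Do\leq0$, we take $\delta=0$. If $\Do>0$, we choose $\delta$ such that $r(0)=M$.
\end{proof}

\subsection{Resonance in space}

The following extension result is standard. Its proof is that of \cite[Prop.~4.11]{Hai14}; compare \cite{LV07}.

\begin{lemma}\label{lem:lift}
Suppose $\xi$ is compactly supported and $[\xi]_{x,s}\leq As^\beta$ for all $x$ and $s\leq1$. Then there is an adapted model on $\R^d$ with $\Pi_x\Xi=\xi$ and $\tn{Z}_B\lesssim A$, uniformly over cylinders $B$ of radius at most $1$ in a fixed bounded set.
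\end{lemma}

\begin{proof}
By dilation we may take $A=1$. We add the trees of $\mfW$ in order of increasing homogeneity. If $\tau=X^k\tau'$ with $k\neq0$, put $\Pi_x\tau=(\cdot-x)^k\Pi_x\tau'$. Otherwise $\tau=\Xi_j\prod_i\CI[\tau_i]$, and $\Gamma_{yx}\tau-\tau$ is already defined and involves only earlier trees. The function $Y_x=\Gamma_{x0}\tau-\tau$ satisfies $Y_y-\Gamma_{yx}Y_x=\Gamma_{yx}\tau-\tau$, so it is a modelled distribution of order $|\tau|<0$. By \cite[Thm.~3.10]{Hai14}, it has a (non-unique) reconstruction with $[\CR Y-\Pi_xY_x]_{x,s}\lesssim s^{|\tau|}$ locally uniformly. Then $\Pi_x\tau=\CR Y-\Pi_xY_x$ has the required bound and satisfies $\Pi_x\tau=\Pi_y\Gamma_{yx}\tau$. In both cases, the extension theorem \cite[Thm.~5.14]{Hai14} adds $\CI[\tau]$ with the required bounds, since $|\tau|\notin\mathbb Z$.
\end{proof}

Now let $q>-1$. Let $D\subset\R^d$ be open and contained in a fixed bounded set, and let $\lambda\colon D\to(0,1]$ and $\psi\colon D\to\R^m\setminus\{0\}$ be smooth. Writing $M=|\psi|$, suppose that for all $k\in\N^d$
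\begin{equation}\label{eq:profile}
|D^k\lambda|\lesssim\lambda^{1-|k|_\s}\;,\qquad|D^k\psi|\lesssim M\lambda^{-|k|_\s}\;,\qquad|\nabla\psi|\gtrsim M/\lambda\;.
\end{equation}
Let $\CO\subset D$ be such that, for a fixed $c>0$, the set $D$ contains the ball $\{|x-z|_\s\leq c\lambda(z)\}$ for each $z\in\CO$. Define the functions
\[
g=M\lambda^{-2}+M^p\;,\qquad w=M^{-q}\;,\qquad h=\lambda w/M\;,\qquad\eps=gh^2/w\;.
\]
Note that $h/\lambda=w/M=M^{-1-q}\leq\eps$.

\begin{proposition}\label{prop:space}
Suppose $gM^{-\eta}h^{-\beta}\asymp A$ on $D$ for a constant $A$. Suppose also that $\sup_D\eps$ is sufficiently small, depending only on $f,P_0,\beta$ and the constants above. Then there are an adapted model with $\tn{Z}\lesssim A$ and a function $\phi$, which is a solution on every cylinder contained in $\CO$, such that $|\phi-\psi|\leq M/2$ on $\CO$.
\end{proposition}

\begin{proof}
\emph{Step 1: a noise with a restoring force.} Put $\vartheta_v=v\cdot H(\psi)$. The matrix $DH(\psi)$ has size $1/w$ and its inverse has size $w$, so $|\nabla(H(\psi))|\asymp1/h$. By the choice of $V$, at each point at least $m$ of the vectors $v$ satisfy $|\nabla\vartheta_v|\gtrsim1/h$. Let $\varrho_v\in[0,1]$ be a smooth function of $h^2|\nabla\vartheta_v|^2$ that equals $1$ for these $v$ and vanishes when $h|\nabla\vartheta_v|$ is very small. Then $S=\sum_v\varrho_v\,v\otimes v$ is uniformly positive definite. Set
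\[
G_0=\CL\psi-P_0(\psi)\;,\qquad\mu=g/w\;,\qquad
b_v=M^{-\eta}\varrho_v\Big(\frac{G_0}{\sum_{v'}\varrho_{v'}}+\ii\mu\,DH(\psi)^{-1}S^{-1}v\Big)\in\mathbb C^m\;.
\]
Then $|D^kb_v|\lesssim Ah^\beta\lambda^{-|k|_\s}$. Let $\chi$ be a cutoff, varying at scale $\lambda$, that equals $1$ on a $c'\lambda$-neighbourhood of $\CO$ and is supported in a $2c'\lambda$-neighbourhood, where $c'$ is small. Define the noise attached to $(f_{v,j})_j$ by
\[
\xi_v=-\Delta Y_v\;,\qquad Y_v=\chi\,b_v\,e^{-\ii\vartheta_v}|\nabla\vartheta_v|^{-2}\;,
\]
and let all other components of $\xi$ be zero.

Split $Y_v$ smoothly into pieces on which $h\asymp2^{-k}$. The $k$-th piece is $O(A2^{-k\gamma})$ and its Laplacian is $O(A2^{-k\beta})$. Hence
\[
[\xi]_{x,s}\lesssim A\sum_k2^{-k\beta}\min\{1,2^{-2k}s^{-2}\}\lesssim As^\beta\;.
\]
Let $Z$ be the model from Lemma~\ref{lem:lift}. Where $\chi=1$, we have $\xi_v=b_ve^{-\ii\vartheta_v}+O(\eps gM^{-\eta})$. For $\theta\in\R^m$ with $|\theta|\leq w$, a Taylor expansion of \eqref{eq:fexample} then gives
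\begin{equation}\label{eq:restoring}
\begin{split}
f(\psi+\theta)\xi&=M^\eta\operatorname{Re}\sum_vb_v\big(1+\ii v\cdot DH(\psi)\theta\big)+O\big(g(\eps+|\theta|^2/w^2)\big)\\
&=G_0-\mu\theta+O\big(g(\eps+|\theta|^2/w^2)\big)\;.
\end{split}
\end{equation}

\emph{Step 2: the unknowns.} Take a Whitney family of balls $Q_k=\{|x-z_k|_\s\leq h_k\}$, with $z_k\in\CO$ and $h_k=h(z_k)$, whose dilates $100Q_k$ have bounded overlap. Take smooth $\chi_k\geq0$, supported in $Q_k$ and varying at scale $h_k$, such that $\chi_*=\sum_k\chi_k$ is at most $1$ and equals $1$ near $\CO$. Since $h/\lambda$ is small, on $100Q_k$ we have $\chi=1$, and $M,\lambda,g,w,h,\eps$ are comparable to their values at $z_k$.

We measure everything on $100Q_k$ after rescaling by $(z_k,h_k,\psi(z_k),w(z_k))$, and call these \emph{local units}. In local units, $\psi$ and its derivatives are $O(1)$, the model has norm at most $1$, and $f$ has $C^{N+1}$-norm $O(AM^\eta h^\gamma/w)=O(\eps)$ on bounded sets.

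Fix $\omega'\in(\omega,2)$ and a large constant $\Lambda$, and assume $\Lambda^4\eps\leq1$. Let $\mathcal S$ be the set of pairs $(\theta,W)$ on $\bigcup_k10Q_k$, where $\theta$ is a function and $W$ is a modelled distribution, such that in local units
\[
\|\bj\theta\|_{\omega';10Q_k}\leq\Lambda^2\eps(z_k)\;,\qquad\|W\|_{\omega';10Q_k}\leq\Lambda\eps(z_k)\qquad\text{for all }k\;.
\]
This set is convex. By the Arzel\`a--Ascoli theorem, it is compact for the topology of the seminorms $\|\cdot\|_{\omega;10Q_k}$. For $(\theta,W)\in\mathcal S$ put
\[
\Phi=\bj(\psi+\theta)+W\;,\qquad\phi=\Phi^{\bone}\;,\qquad\CE=\CR F(\Phi)-f(\psi+\theta)\xi\;.
\]
Since $\xi$ is smooth in $D$, uniqueness of the reconstruction gives $\CR F(\bj(\psi+\theta))=f(\psi+\theta)\xi$. By \eqref{eq:comp} and \eqref{eq:reconst}, in local units near $Q_k$,
\begin{equation}\label{eq:error}
\|F(\Phi)\|_\zeta\lesssim\eps\;,\qquad[\CE]_{x,s}\lesssim\Lambda\eps^2s^\beta\;.
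\end{equation}
Here and below the implicit constants do not depend on $\Lambda$.

\emph{Step 3: the fixed point map.} Let $G_k$ be the heat kernel cut off smoothly at distance $h_k$, and write $\CL G_k=\delta+U_k$. Put
\[
u=\sum_kG_k*(\chi_k\CE)\;,\qquad\mathcal U=\sum_kU_k*(\chi_k\CE)\;.
\]
By \eqref{eq:error} and the proof of Lemma~\ref{lem:heat}, both are $O(\Lambda\eps^2)$ in local units. Moreover,
\[
\CL u=\CR(\chi_*F(\Phi))-\chi_*f(\psi+\theta)\xi+\mathcal U\;,
\]
and $\chi_*f(\psi+\theta)\xi=O(\eps)$ in local units. Let $\tilde W=u\bone+u'\cdot\bar X+\CI[\chi_*F(\Phi)]$ be the lift from Lemma~\ref{lem:schauder}. Then $\|\tilde W\|_{\omega';10Q_k}\lesssim\eps$.

Next, return to the original units and set
\[
\CN=\chi_*\big(P_0(\phi)-\CL\psi+f(\psi+\theta)\xi+\mu\theta-\mathcal U\big)\;.
\]
We have $|\mathcal U|\lesssim\Lambda\eps^2w/h^2=\Lambda\eps g$ and $|P_0(\phi)-P_0(\psi)|\lesssim M^{p-1}\Lambda^2\eps w\leq\Lambda^2\eps^2g$. Together with \eqref{eq:restoring}, this gives $|\CN|\lesssim\Lambda\eps g$.

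Let $\tilde\theta$ be the solution of $(\CL+\mu)\tilde\theta=\CN$ in $D$ given by the Feynman--Kac formula, with killing on leaving $D$. The function $\eps w$ is a barrier, because
\[
(\CL+\mu)(\eps w)\geq\eps g-C\eps w\lambda^{-2}\geq(1-C\eps)\,\eps g\geq\tfrac12\eps g\;.
\]
Hence $|\tilde\theta|\lesssim\Lambda\eps w$ and $|\CL\tilde\theta|\lesssim\Lambda\eps g$. Lemma~\ref{lem:schauder} with $F=0$ gives $\|\bj\tilde\theta\|_{\omega';10Q_k}\lesssim\Lambda\eps$ in local units.

For $\Lambda$ large, $(\theta,W)\mapsto(\tilde\theta,\tilde W)$ therefore maps $\mathcal S$ to itself. It is continuous by \eqref{eq:comp}, Lemma~\ref{lem:schauder}, and dominated convergence in the Feynman--Kac formula. By the Schauder--Tychonoff theorem it has a fixed point. Where $\chi_*=1$, the corresponding $\Phi$ satisfies the first identity in \eqref{eq:sol}, and
\[
\CL\phi=\CL\psi+(\CN-\mu\theta)+\big(\CR F(\Phi)-f(\psi+\theta)\xi+\mathcal U\big)=\CR F(\Phi)+P_0(\phi)\;.
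\]
Finally, $|\phi-\psi|\lesssim\Lambda^2\eps w\leq\Lambda^2\eps^2M$, which proves the last claim.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:opt}}

\emph{Part (i).} If $q=-1$, then $\Ds=\Do$ and Proposition~\ref{prop:time} applies. Let $q>-1$.

If $\Ds>0$, take $\CO=B_1$, a fixed neighbourhood $D$ of $B_1$, and
\[
\lambda=M^{-1/\alpha}\;,\qquad\psi=M\big(\cos(x_2/\lambda)\,e_1+\sin(x_2/\lambda)\,e_2\big)\;.
\]
Then $g\asymp M^p$, $\eps\asymp M^{-1-q}$ and $gM^{-\eta}h^{-\beta}\asymp M^{\Ds}$. Proposition~\ref{prop:space} applies for all large $M$.

If $\Ds\leq0$, then $\sigma-\gamma\geq\gamma/\alpha$, so $\alpha'=\gamma/(\sigma-\gamma)$ lies in $(0,\alpha]$. For a small $R>0$, take $\CO=B_R\setminus\{0\}$, $D=\{0<|x|_\s<2R\}$ and
\[
\lambda=\big(x_1^2+|\bar x|^4\big)^{1/4}\;,\qquad\psi=\lambda^{-\alpha'}\Big(e_1+\frac{x_2}{\lambda}\,e_2\Big)\;,
\]
where $|\bar x|$ is the Euclidean norm. The gradient of the first component of $\psi$ vanishes only where $\bar x=0$, and there the gradient of the second component does not vanish. By homogeneity, \eqref{eq:profile} holds uniformly in $R$, and $M\asymp\lambda^{-\alpha'}$. Since $\alpha'\leq\alpha$, we have $g\asymp M\lambda^{-2}$. Hence
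\[
\eps\asymp M^{-1-q}\lesssim R^{\alpha'(1+q)}\;,\qquad gM^{-\eta}h^{-\beta}\asymp\lambda^{-\gamma}M^{\gamma-\sigma}\asymp1\;.
\]
For small $R$, Proposition~\ref{prop:space} gives a single model and a solution on $B_R\setminus\{0\}$ with $|\phi(x)|\asymp|x|_\s^{-\alpha'}$. So blow-up occurs, and only at the origin.

\emph{Part (ii).} The case $\Do\leq0$ is Proposition~\ref{prop:time}. Let $\Do>0$ and put $\kappa=R^2M^{p-2-q}$, so that
\[
R^{-\beta}M^{\Db}=\kappa^{-\beta/2}M^{\Do}\;.
\]
Fix a small $\kappa_0\in(0,1)$. If $\kappa\geq\kappa_0$, the minimum in the statement is comparable to $M^{\Do}$, and Proposition~\ref{prop:time} applies.

Suppose $\kappa<\kappa_0$. Since $R^2M^{p-1}\geq1$, we have $M^{-1-q}\leq\kappa<1$, so $q>-1$. Take $\CO=B_R$, $D=\{|x|_\s<2R\}$, $\lambda=R$ and $\psi=M(3+x_2/R)$. Then $|\psi|\asymp M$, $g\asymp M^p$, $\eps\asymp\kappa$ and $g|\psi|^{-\eta}h^{-\beta}\asymp R^{-\beta}M^{\Db}$. If $\kappa_0$ is small, Proposition~\ref{prop:space} gives the required model and solution.\qed

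\end{document}
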